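\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\title{The Brascamp-Lieb inequality and its error bounds\\ by Gaussian interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{a}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Brascamp-Lieb moment inequality together with
Hariya's lower and upper bounds on its error. All three are read off from one
interpolation formula. The proof uses no stochastic calculus and no transport
map, and it sharpens both bounds.
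\end{abstract}

\section{Introduction}\label{s:intro}
Multiplying a Gaussian density by a log-concave function cannot increase the
centered moments of a linear functional. This is the Brascamp-Lieb moment
inequality, a standard tool in the study of random interfaces; see, e.g.,
\cite{fs}. Hariya \cite{ha} bounded its error from both sides in terms of the
loss of variance. His proof combines a Lipschitz estimate for the monotone
transport map, the Skorokhod embedding of Bass \cite{ba}, and a series of
estimates for Brownian local times; see also the survey \cite{ha2}.

The Stein kernel of a centered random variable $\xi$ is the function $\tau$
for which $E[\xi\phi(\xi)]=E[\tau(\xi)\phi'(\xi)]$ holds for all test
functions $\phi$ \cite{st}. It is constant for a Gaussian variable, and its
deviation from a constant is widely used to measure the distance to
normality \cite{np}.

In this paper we prove Hariya's theorem by writing the error as an integral of
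the heat kernel against the deficit of the Stein kernel. The lower bound is
then one application of Jensen's inequality, and the upper bound comes from the
maximum of the heat kernel. Let $Y$ be a Gaussian vector in $\R^n$ with law
$\nu$, and let $X$ have the law
\begin{align}\label{e:mu}
 \mu(dx)=Z^{-1}e^{-V(x)}\,\nu(dx),
\end{align}
where $V:\R^n\to(-\infty,\infty]$ is convex and $Z\in(0,\infty)$ is the
normalizing constant. Fix $v\in\R^n$ with $\A:=\var(v\cdot Y)>0$, and put
\begin{align*}
 \xi:=v\cdot X-E[v\cdot X],\qquad \eta:=v\cdot Y-E[v\cdot Y].
\end{align*}
The heat kernel is denoted by
\begin{align*}
 \p(t;x):=(2\pi t)^{-1/2}e^{-x^2/(2t)},\qquad t>0,\ x\in\R .
\end{align*}

\begin{thm}[{\cite[Theorem~1.1]{ha}}]\label{t:main}
Let $\psi:\R\to\R$ be convex, and let the measure $\psi''(dx)$ be its
distributional second derivative.
\begin{enumerate}[(i)]
\item We have
\begin{align}\label{e:BL1}
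 E[\psi(\eta)]\ge E[\psi(\xi)],
\end{align}
so that $\var(\xi)\le\A$. Furthermore,
\begin{align}\label{e:BL2}
 E[\psi(\eta)]\ge E[\psi(\xi)]+\frac12\int_\R\psi''(dx)
 \int_0^{\A^{-1}(\A-\var(\xi))^2}\!\!ds\,\p\bigl(s;\sqrt{x^2+\A}\bigr).
\end{align}
\item If $p,q>1$ and $p^{-1}+q^{-1}=1$, then
\begin{align}\label{e:BL3}
 E[\psi(\eta)]\le E[\psi(\xi)]+C(\A,\psi,q)\,(\A-\var(\xi))^{\frac1{2p}},
\end{align}
where
\begin{align*}
 C(\A,\psi,q):=(\A(1+q))^{\frac1{2q}}\int_\R\psi''(dx)\,
 \p\biggl(1;\frac{x}{\sqrt{\A(1+q)}}\biggr)\in[0,\infty].
\end{align*}
\end{enumerate}
Either side of these inequalities may equal $+\infty$.
\end{thm}

\begin{rem}
(1)~Inequality \eqref{e:BL1} is due to Brascamp and Lieb
\cite[Theorem~5.1]{bl} for $\psi(x)=|x|^r$, $r\ge1$, and to Caffarelli
\cite[Corollary~6]{ca} in general. In dimension one it also follows from the
classical method of counting sign changes \cite{kn,wh}. We know of no earlier
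proof of \eqref{e:BL2} and \eqref{e:BL3} that avoids Skorokhod embedding.

\noindent
(2)~The ingredients below are known; our contribution is to show that they give
the error bounds directly. The bound on the Stein kernel in Lemma~\ref{l:k}
can be found in Saumard \cite[Section~2]{sa}, and in Fathi \cite{fa} for higher
dimensions. Our proof of it uses only centering and unimodality, as does the
treatment of even moments by Dehaene and Barthelm\'e \cite[Appendix~A.1]{db}.
Lemma~\ref{l:D} is an instance of the smart path method, which Nourdin, Peccati
and Viens \cite[Section~3]{npv} use to prove comparison inequalities like
\eqref{e:BL1}. From \cite{ha} we keep the reduction to dimension one, the
decomposition of $\psi$ by means of $\psi''$, and the idea of using Jensen's
inequality for the lower bound.

\noindent
(3)~Put $\delta:=1-\var(\xi)/\A$. The proof shows that the error terms in
\eqref{e:BL2} and \eqref{e:BL3} can be improved to
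\begin{align*}
 \frac{\sqrt\delta}{2}\int_\R\psi''(dx)\int_0^{\A\delta}ds\,
 \p\bigl(s;\sqrt{x^2+\A}\bigr)
 \quad\text{and}\quad
 \sqrt{\A}\,\delta^{\frac1p}\int_\R\psi''(dx)\,
 \p\Bigl(1;\frac{x}{\sqrt{\A q}}\Bigr),
\end{align*}
respectively. In particular, the exponent $1/(2p)$ is doubled.
\end{rem}

Section~\ref{s:proof} contains the proof of Theorem~\ref{t:main}. We obtain the
interpolation formula and \eqref{e:BL1} in Subsection~\ref{ss:1}, and the two
error bounds in Subsection~\ref{ss:2}. Both rest on Lemma~\ref{l:k}, whose
proof is in Subsection~\ref{ss:3}. The appendix shows that the argument also
covers the nonconvex potentials considered in \cite{ha}.

Throughout, $\varphi:=\p(1;\cdot)$ is the standard normal density,
$x^+:=\max\{x,0\}$, and $E[\zeta;B]$ is the integral of $\zeta$ over the event
$B$. We use the conventions $\sgn 0=0$ and $0\cdot\infty=0$.

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}
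Replacing $v$ by $v/\sqrt{\A}$ and $\psi$ by $\psi(\sqrt{\A}\,\cdot)$ leaves
every term of \eqref{e:BL1}--\eqref{e:BL3} unchanged. We therefore assume
$\A=1$, so that $\eta$ is standard normal.

The only outside result we need is Pr\'ekopa's theorem \cite[Theorem~6]{pr}:
if $F(y,z)$ is log-concave on $\R\times\R^{n-1}$ and integrable in $z$, then
$\int F(y,z)\,dz$ is log-concave in $y$. Write $\nu$ as the image of the
standard Gaussian measure on $\R^n$ under an affine map $S$. After a rotation
we may suppose that $v\cdot S(y,z)=y+E[v\cdot Y]$. Then $v\cdot X-E[v\cdot Y]$
has the density $h_0\varphi$, where
\begin{align*}
 h_0(y)=Z^{-1}\int_{\R^{n-1}}e^{-V(S(y,z))}\prod_{i=1}^{n-1}\varphi(z_i)\,dz .
\end{align*}
Since $V$ has an affine minorant, $h_0(y)\le ce^{c|y|}$ for some $c$, so this
density has all moments. Let $m$ be its mean. By Pr\'ekopa's theorem $h_0$ is
log-concave, and hence so is $h(y):=h_0(y+m)e^{-my-m^2/2}$. Thus
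\begin{align}\label{e:f}
 \text{$\xi$ is centered and has the density $f=h\varphi$, with $h$ log-concave.}
\end{align}

\subsection{Proof of \eqref{e:BL1}}\label{ss:1}
Define
\begin{align}\label{e:k}
 k(y):=E[\xi;\xi>y]=E[-\xi;\xi<y],\qquad y\in\R ;
\end{align}
the ratio $k/f$ is the Stein kernel of $\xi$. The first expression for $y\ge0$
and the second for $y\le0$ show that $k\ge0$. Let $\phi\in C^1(\R)$ have a
bounded derivative. Writing $\phi(\xi)=\phi(0)+\int_0^\xi\phi'(y)\,dy$ and
using Fubini's theorem with the same two expressions, we get
\begin{align}\label{e:ibp}
 E[\xi\phi(\xi)]=\int_\R\phi'(y)k(y)\,dy .
\end{align}
In particular, $\int_\R k(y)\,dy=\var(\xi)$. Log-concavity enters only through
the next lemma, which is proved in Subsection~\ref{ss:3}.

\begin{lem}\label{l:k}
We have $k\le f$ on $\R$.
\end{lem}

Consequently $w:=f-k$ satisfies
\begin{align}\label{e:w}
 0\le w\le f,\qquad \int_\R w(y)\,dy=1-\var(\xi)=\delta\in[0,1].
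\end{align}
Let $D(x):=E|\eta-x|-E|\xi-x|$ be the error for the test function $|\cdot-x|$.

\begin{lem}\label{l:D}
For each $x\in\R$,
\begin{align}\label{e:D}
 D(x)=\int_0^1dt\int_\R dy\,w(y)\,\p\bigl(t;\sqrt{1-t}\,y-x\bigr).
\end{align}
\end{lem}

\begin{proof}
The function $u(t,z):=E|z-x+\sqrt t\,\eta|$ solves the heat equation with
initial value $|z-x|$. Hence, for $t>0$,
\begin{align*}
 |\partial_zu|\le1,\qquad \partial_tu=\tfrac12\partial_z^2u=\p(t;z-x).
\end{align*}
The function $H(t):=E[u(t,\sqrt{1-t}\,\xi)]$ is continuous on $[0,1]$, and
$H(1)-H(0)=D(x)$. For $0<t<1$, the bounds on $\partial_zu$ and $\partial_tu$
allow us to differentiate under the expectation:
\begin{align*}
 H'(t)&=E\bigl[\p\bigl(t;\sqrt{1-t}\,\xi-x\bigr)\bigr]
 -\frac{1}{2\sqrt{1-t}}E\bigl[\xi\,(\partial_zu)\bigl(t,\sqrt{1-t}\,\xi\bigr)\bigr]\\
 &=\int_\R\bigl(f(y)-k(y)\bigr)\,\p\bigl(t;\sqrt{1-t}\,y-x\bigr)\,dy,
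\end{align*}
where the second line is by \eqref{e:ibp}. Now integrate over $t$.
\end{proof}

\begin{proof}[Proof of \eqref{e:BL1}]
Let $b$ be the average of the two one-sided derivatives of $\psi$ at $0$.
Taylor's formula for a convex function reads
\begin{align*}
 \psi(z)=\psi(0)+bz+\frac12\int_\R\psi''(dx)\,\bigl(|z-x|-|x|+z\sgn x\bigr).
\end{align*}
The integrand is nonnegative, so Tonelli's theorem gives, for any centered
random variable $\zeta$,
\begin{align*}
 E[\psi(\zeta)]=\psi(0)+\frac12\int_\R\psi''(dx)\,\bigl(E|\zeta-x|-|x|\bigr).
\end{align*}
By \eqref{e:w} and \eqref{e:D} we have $D\ge0$. The integrand for $\zeta=\eta$
is therefore the sum of two nonnegative terms, namely the integrand for
$\zeta=\xi$ and $D(x)$. Hence the identity
\begin{align}\label{e:gap}
 E[\psi(\eta)]=E[\psi(\xi)]+\frac12\int_\R\psi''(dx)\,D(x)
\end{align}
holds in $(-\infty,\infty]$, and \eqref{e:BL1} follows.
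\end{proof}

\subsection{Proof of \eqref{e:BL2} and \eqref{e:BL3}}\label{ss:2}
In view of \eqref{e:gap}, it remains to estimate $D$ pointwise. If $\delta=0$,
then $D\equiv0$ by \eqref{e:w} and \eqref{e:D}, and there is nothing to prove.
So let $\delta>0$.

\begin{prop}\label{p:est}
For each $x\in\R$,
\begin{align*}
 \sqrt\delta\int_0^\delta ds\,\p\bigl(s;\sqrt{x^2+1}\bigr)
 \le D(x)\le 2\min\{\delta\varphi(0),\varphi(x)\}.
\end{align*}
\end{prop}

\begin{proof}
Since $w\le f$, we have for $0<t<1$
\begin{align*}
 \int_\R w(y)\bigl(\sqrt{1-t}\,y-x\bigr)^2dy\le(1-t)\var(\xi)+x^2\le x^2+1 .
\end{align*}
By Jensen's inequality for the exponential function and the probability density
$w/\delta$, the inner integral in \eqref{e:D} is thus at least
\begin{align*}
 \frac{\delta}{\sqrt{2\pi t}}\exp\Bigl(-\frac{x^2+1}{2\delta t}\Bigr)
 =\delta^{3/2}\,\p\bigl(\delta t;\sqrt{x^2+1}\bigr).
\end{align*}
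Integrating over $t$ gives the lower bound.

The same inner integral is at most $\delta/\sqrt{2\pi t}$, whence
$D(x)\le2\delta\varphi(0)$. Finally, $E|\xi-x|\ge|x|$ gives
\begin{equation*}
 D(x)\le E|\eta-x|-|x|=2E\bigl[(\eta-|x|)^+\bigr]
 \le2E[\eta;\eta>|x|]=2\varphi(x).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of \eqref{e:BL2} and \eqref{e:BL3}]
As $\delta\le1$, we have $\sqrt\delta\,\p(\delta s;r)\le\p(s;r)$. With
$r=\sqrt{x^2+1}$, the lower bound of Proposition~\ref{p:est} therefore yields
\begin{align*}
 D(x)\ge\delta\int_0^\delta ds\,\p(\delta s;r)=\int_0^{\delta^2}ds\,\p(s;r).
\end{align*}
A weighted geometric mean of the two upper bounds yields
\begin{align*}
 \frac{D(x)}2\le(\delta\varphi(0))^{\frac1p}\varphi(x)^{\frac1q}
 =\delta^{\frac1p}\varphi\Bigl(\frac{x}{\sqrt q}\Bigr)
 \le(1+q)^{\frac1{2q}}\,\delta^{\frac1{2p}}\,
 \varphi\Bigl(\frac{x}{\sqrt{1+q}}\Bigr).
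\end{align*}
Inserting these two estimates in \eqref{e:gap} gives \eqref{e:BL2} and
\eqref{e:BL3}.
\end{proof}

\begin{rem}
By Tanaka's formula, $D(x)$ equals the expected increment of local time that is
estimated in \cite[Proposition~2.1]{ha}. The bound $D\le2\delta\varphi(0)$ is a
case of the usual Stein estimate $\sqrt{2/\pi}\,E|1-\tau(\xi)|$ for the
Wasserstein distance to the normal law (cf.\ \cite{np}).
\end{rem}

\subsection{Proof of Lemma~\ref{l:k}}\label{ss:3}
Fix $y\in\R$. Being log-concave, $h$ is unimodal, so it is nonincreasing on
$[y,\infty)$ or nondecreasing on $(-\infty,y]$. By \eqref{e:k}, the values
$k(y)$ and $f(y)$ do not change when $(\xi,y)$ is replaced by $(-\xi,-y)$, so we
may assume the former. Then
\begin{align*}
 z\,h(z)\le z\,h(y^+)\qquad\text{for all }z\ge y ,
\end{align*}
because $h(z)\le h(y^+)$ if $z\ge y^+$, while $h(z)\ge h(0)$ if $y\le z<0$.
Therefore
\begin{align*}
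 k(y)=\int_y^\infty z\,h(z)\varphi(z)\,dz
 \le h(y^+)\int_y^\infty z\,\varphi(z)\,dz
 =h(y^+)\varphi(y)\le f(y).
\end{align*}
This proves the lemma, and with it Theorem~\ref{t:main}. \qed

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{prop}{0}
Subsections~\ref{ss:1} and \ref{ss:2} apply to any centered, square-integrable
$\xi$ whose density satisfies $k\le f$. We check this condition for the
potentials $\frac12\kappa^2-\log\kappa'$, which need not be convex and for which
\eqref{e:BL1} is proved in \cite[Proposition~A.1]{ha}.

\begin{prop}
Let $\kappa\in C^1(\R)$ satisfy $\kappa'\ge\A^{-1/2}$ for some $\A>0$, and let
$X$ have the density $\kappa'(x)\varphi(\kappa(x))$. Then
\eqref{e:BL1}--\eqref{e:BL3} hold for $\xi=X-E[X]$ and a centered Gaussian
variable $\eta$ of variance $\A$.
\end{prop}

\begin{proof}
The function $g:=\kappa^{-1}$ is Lipschitz, so $X$ is square-integrable. After
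scaling and translating, we may assume $\A=1$ and $E[X]=0$, and we may take
$\xi=g(\eta)$. Since $g'\le1$, the centered variable $\eta-g(\eta)$ is a
nondecreasing function of $\eta$. Hence $E[\eta-g(\eta);\eta>z]\ge0$ for every
$z$, and
\begin{equation*}
 k(y)=E[g(\eta);\eta>\kappa(y)]\le E[\eta;\eta>\kappa(y)]
 =\varphi(\kappa(y))\le f(y).\qedhere
\end{equation*}
\end{proof}

\end{document}
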